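# Bochner–Martinelli residue currents: duality, the dualizing sheaf, and the core of an ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Bochner–Martinelli residue current of a holomorphic tuple satisfies the duality principle, with no assumption on the zero set. The proof gives a converse to the Andersson–Wulcan duality theorem. We identify the functions that annihilate the currents of all generating tuples of an ideal in terms of the dualizing sheaf of its blow-up. For an isolated zero we show that the current is a mean value of Grothendieck residues, that this common annihilator is the core of the ideal, and that Jacobians generate the socle modulo each individual annihilator. These results answer a question of Jonsson and Wulcan. We also answer Wulcan's question on weighted currents, in every codimension.

## 1. Introduction

Let $(\mathcal O,\mathfrak m)$ be the ring of holomorphic germs at $0\in\mathbb C^n$. Let $f=(f_1,\dots,f_m)$ generate a nonzero proper ideal $\mathfrak a$, with zero set $Z$. For a $k$-tuple $a$ put
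$$\Omega(a)=\sum_i(-1)^{i-1}a_i\,da_1\wedge\dots\wedge\widehat{da_i}\wedge\dots\wedge da_k .$$
The *Bochner–Martinelli residue current* $R(f)$ of Passare–Tsikh–Yger [PTY] has entries
$$R_I(f)=c_k\,\bar\partial|f|^{2\lambda}\wedge\frac{\overline{\Omega(f_I)}}{|f|^{2k}}\Big|_{\lambda=0},\qquad I\subset\{1,\dots,m\},\ |I|=k\ge1,$$
where $c_k=\pm(k-1)!$. For positive integers $p=(p_1,\dots,p_m)$ put $f^p=(f_1^{p_1},\dots,f_m^{p_m})$. The *weighted* current $R^p(f)$ of Berenstein–Yger [BY] has entries
$$R^p_I(f)=\prod_{i\in I}f_i^{p_i-1}\,R_I(f^p).$$
These currents are explicit in the generators. The basic problem is to understand the ideal $\operatorname{ann}R(f)=\{g\in\mathcal O: gR(f)=0\}$.

### Previous results

If $f$ is a regular sequence, then $R(f)$ is the Coleff–Herrera product [PTY], and the *duality principle* $\operatorname{ann}R(f)=\mathfrak a$ holds [DS, P]. In general [PTY, A],
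$$\overline{\mathfrak a^{\min(m,n)}}\subset\operatorname{ann}R(f)\subset\mathfrak a,$$
which proves the Briançon–Skoda theorem. Andersson and Wulcan [AW1] attached a current to every generically exact Hermitian complex, and proved duality when the complex is a free resolution. The current $R(f)$ comes from the Koszul complex.

The sharper results assume $Z=\{0\}$.

* Wulcan [W1] computed $\operatorname{ann}R(f)$ for monomials.
* Jonsson and Wulcan [JW] proved that duality holds exactly when $\mathfrak a$ is a complete intersection. They asked whether $\operatorname{ann}R(f)$ depends only on $\mathfrak a$ (their Question D), and raised the problem of describing this ideal algebraically.
* Wulcan [W2] showed that duality for a weighted current also forces a complete intersection. She asked whether $R^p(f)$ is independent of $p$ only for regular sequences (her Question B), and proved this for monomials.

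### New results

**Theorem A (duality).** *Let $Z$ be arbitrary.*

1. *If $\operatorname{ann}R^p(f)=\mathfrak a$ for some $p$, then $\mathfrak a$ is a complete intersection.*
2. *We have $\operatorname{ann}R(f)=\mathfrak a$ if and only if a constant unitary matrix takes $f$ to a tuple $(g,h)$ in which $g$ is a regular sequence and every $h_j\in\sqrt{\mathfrak a}\cdot\mathfrak a$.*
3. *Let $0\to E_N\to\dots\to E_1\xrightarrow{\varphi}E_0\to0$ be a generically exact complex of finite free $\mathcal O$-modules. Its Andersson–Wulcan current has annihilator $\operatorname{im}\varphi\subset E_0$ for some choice of metrics if and only if the minimal free resolution of $\operatorname{coker}\varphi$ is a direct summand of $E_\bullet$.*

Thus within this construction a free resolution is necessary for duality.

Next let $\pi:B\to(\mathbb C^n,0)$ be the blow-up of $\mathfrak a$, **not** normalized, and let $\omega_B$ be its dualizing sheaf. Put
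$$\mathfrak c(\mathfrak a)=\{g\in\mathcal O:\ \pi^*(g\,dz)\text{ is a section of }\mathfrak a^n\omega_B\text{ near }\pi^{-1}(0)\}.$$
This ideal contains the multiplier ideal $\mathcal J(\mathfrak a^n)$, and equals it when $B$ has rational singularities. Recall that $\operatorname{core}(\mathfrak a)$ is the intersection of all reductions of $\mathfrak a$, that is, of all subideals with the same integral closure.

**Theorem B (the common annihilator).** *Let $Z$ be arbitrary. As $f$ runs over all generating tuples of $\mathfrak a$,*
$$\bigcap_f\operatorname{ann}R(f)=\mathfrak c(\mathfrak a)\subset\operatorname{core}(\mathfrak a).$$

So $\mathfrak c(\mathfrak a)$ is the best possible lower bound for $\operatorname{ann}R(f)$ in terms of the ideal alone.

If $Z=\{0\}$, only entries with $|I|=n$ occur, and they are determined by the functionals $R_I[g]=\langle R_I(f),g\,dz\rangle$ on $\mathcal O$. Let $M$ be the space of complex $n\times m$ matrices. For generic $\alpha\in M$ put
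$$\operatorname{Res}_{\alpha f}[g]=\langle R(\alpha f),g\,dz\rangle .$$
This is the Grothendieck residue of $g\,dz$ with respect to $\alpha f$, up to a fixed factor $\pm(2\pi i)^n$. Let $\gamma$ be a smooth, compactly supported, radial volume form of mass one on $M$. Let $\operatorname{Jac}(\mathfrak a)$ be the ideal generated by the Jacobian determinants of all $n$-tuples in $\mathfrak a$.

**Theorem C (isolated zeros).** *Let $Z=\{0\}$ and $\mathfrak b=\operatorname{ann}R(f)$.*

1. $\displaystyle R_I[g]=\mathrm{p.v.}\!\int_M\det(\alpha_I)\operatorname{Res}_{\alpha f}[g]\ \gamma(\alpha)$, *where $\alpha_I$ consists of the columns indexed by $I$.*
2. *The intersection in Theorem B equals $\operatorname{core}(\mathfrak a)$.*
3. $\mathfrak b:\mathfrak m=\mathfrak b+\operatorname{Jac}(\mathfrak a)$, *and* $\mathfrak b\cap\operatorname{Jac}(\mathfrak a)\subset\mathcal J(\mathfrak a^n)$.
4. *The following are equivalent:*
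   * *(i) $\operatorname{ann}R(f)$ is the same for all generating tuples of $\mathfrak a$;*
   * *(ii) $\operatorname{ann}R(f)=\operatorname{core}(\mathfrak a)$ for some generating tuple;*
   * *(iii) $\operatorname{core}(\mathfrak a):\mathfrak m=\operatorname{core}(\mathfrak a)+\operatorname{Jac}(\mathfrak a)$.*

Both alternatives in (4) occur. So the answer to Question D is negative, and (iii) describes exactly the ideals for which it is positive. Part (3) extends the classical theorem that the Jacobian generates the socle of a zero-dimensional complete intersection [SS].

The algebraic relation between cores and canonical modules of blow-ups is due to Hyry–Smith [HS] and Polini–Ulrich [PU]; see also [HT]. What is new in (2) is the identification with annihilators of currents. Our proof does not use those papers.

**Theorem D (weights).** *Let $Z$ be arbitrary, and suppose that no $f_j$ vanishes identically.*

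1. *$R^p(f)$ is independent of $p$ if and only if $f$ is a regular sequence.*
2. *$\sum_p\operatorname{ann}R^p(f)=\mathfrak a$. In particular, if $\operatorname{ann}R^p(f)$ is independent of $p$, then it equals $\mathfrak a$, and $\mathfrak a$ is a complete intersection.*

Zero entries must be excluded, because they do not affect the currents.

Finally, Section 7 gives three polynomials with integer coefficients for which $\operatorname{ann}R(f)$ is not defined over $\overline{\mathbb Q}$. So an individual annihilator, unlike the common one, is in general a transcendental object. The same example has infinitely many different ideals $\operatorname{ann}R^p(f)$, a possibility suggested in [W2].

## 2. Preliminaries

We work on a small ball $X$ about $0$, which we shrink as needed.

**The Koszul complex.** Let $K(f)$ be the Koszul complex, with generators $e_1,\dots,e_m$ and differential $\delta$. Put $\nabla=\delta-\bar\partial$. Following [A], we write
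$$R(f)=\sum_I R_I\,e_I=\bar\partial|f|^{2\lambda}\wedge\sum_k\sigma\wedge(\bar\partial\sigma)^{k-1}\Big|_{\lambda=0},\qquad \sigma=\sum_j\frac{\bar f_je_j}{|f|^2}.$$
This is equivariant under constant unitary changes of $f$. By [A] there is a current $U$ such that
$$\nabla U=1-R,\qquad \nabla R=0. \tag{2.1}$$
The chain map $K(f^p)\to K(f)$ given by $e_j\mapsto f_j^{p_j-1}e_j$ takes $R(f^p)$ to $R^p(f)$. So (2.1) also holds for $R=R^p(f)$.

For a finite free complex $E$, let $L(E)$ be the total complex of germs of $E$-valued $(0,*)$-currents. By the Dolbeault lemma for currents,
$$E\to L(E)\ \text{ is a quasi-isomorphism.} \tag{2.2}$$
Together, (2.1) and (2.2) give $\operatorname{ann}R^p(f)\subset\mathfrak a$.

**Regular sequences.** Let $g=(g_1,\dots,g_c)$ be a regular sequence. The only nonzero entry of $R(g)$ is the Coleff–Herrera product $\mu$, up to sign. This remains true when $\sigma$ is formed with any smooth Hermitian metric [A], [AW1, Example 1]. The current $\mu$ is $\bar\partial$-closed, and $\mu\wedge dg_1\wedge\dots\wedge dg_c$ is a nonzero constant times the integration current of the cycle of $g$ [CH]. The transformation law gives $R^p(g)=R(g)$ [W2].

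**Pseudomeromorphic currents** [AW2, AS]. This class contains all the principal value and residue currents above. It is preserved by $\bar\partial$, by multiplication by smooth forms, and by direct images under modifications and under projections that are proper on the support. For $T$ in this class we use the following facts.

* **(P1)** If a holomorphic function $h$ vanishes on $\operatorname{supp}T$, then $\bar hT=0$ and $d\bar h\wedge T=0$.
* **(P2)** If $T$ has bidegree $(*,q)$ and is supported on an analytic set of codimension $>q$, then $T=0$.
* **(P3)** For a holomorphic tuple $h$, the current $|h|^{2\lambda}T$ continues analytically to $\lambda=0$. The current $\mathbf 1_{h=0}T:=T-|h|^{2\lambda}T|_{\lambda=0}$ is pseudomeromorphic and supported on $\{h=0\}$. It equals $T$ wherever $T$ is supported on $\{h=0\}$.

**The dualizing sheaf** [Ba, HP]. On a reduced space of pure dimension $n$, a meromorphic $n$-form $\eta$ is a section of the dualizing sheaf if and only if its principal value current $[\eta]$ is $\bar\partial$-closed.

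**Modifications.** Let $\pi:Y\to X$ be a proper modification, possibly singular, on which $\mathfrak a$ is invertible. Locally $\pi^*f=sf'$, where the tuple $f'$ has no zeros. Since $\Omega(sf'_I)=s^k\Omega(f'_I)$,
$$g\,dz\wedge R_I(f)=\pm c_k\,\pi_*\Big(\bar\partial\Big[\frac{\pi^*(g\,dz)}{s^k}\Big]\wedge\frac{\overline{\Omega(f'_I)}}{|f'|^{2k}}\Big). \tag{2.3}$$
For smooth $Y$ this is the usual formula: the positive smooth factor $|f'|^{2\lambda}$ does not affect the value at $\lambda=0$ [A, Lemma 2.1]. For singular $Y$ it follows by passing to a resolution.

**Lemma 2.1** (compare [JW, Lemma 4.1]). *Let $f=(g,h)$. Suppose that, on a log resolution of $\mathfrak a$, every $h'_j$ vanishes on $\{s=0\}$. Then $R(f)=R(g)$.*

*Proof.* The tuple $g'$ has no zeros near $\pi^{-1}(0)$, so (2.3) applies to both $f$ and $g$. The two smooth factors differ by a smooth combination of the $\bar h'_j$ and $d\bar h'_j$. Apply (P1). ∎

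## 3. Proof of Theorem A

**Lemma 3.1.** *Let $E$ be a finite free complex in nonnegative degrees, and let $F$ be the minimal free resolution of $N=H_0(E)$.*

*(a) Every chain map $F\to E$ inducing the identity on $N$ is split injective.*

*(b) Let $\xi\mapsto R\xi$ be an $\mathcal O$-linear map from $E_0$ to the degree-zero cycles of $L(E)$, with $R\xi$ homologous to $\xi$. If $R$ vanishes on the image of $E_1$, then a chain map as in (a) exists.*

*Proof.* (a) Since $E$ is free and $F$ is a resolution, the identity of $N$ lifts to a chain map $E\to F$. The composite $F\to E\to F$ lifts the identity, so it is an automorphism by minimality.

(b) The map $R$ descends to a chain map $N\to L(E)$, with $N$ placed in degree zero. Compose it with $F\to N$. Since $F$ is a bounded free complex, (2.2) lets us lift the composite, up to homotopy, to a chain map $F\to E$. On $H_0$ this map sends $[\xi]$ to $[R\xi]=[\xi]$. ∎

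**Part (3).** The Andersson–Wulcan currents satisfy $\nabla(U\xi)=\xi-R\xi$ for $\xi\in E_0$ [AW1, Section 2]. So Lemma 3.1 proves necessity.

Conversely, let $E=F\oplus G$. Then $H_0(G)=0$, so $G$ is the sum of an identity complex $G_0\to G_0$ and a complex that vanishes in degree zero. Choose metrics making the three summands orthogonal. On $E_0$ the current is then the current of $F$ plus zero. Its annihilator is $\operatorname{im}\varphi$ by [AW1, Theorem 1.1].

**Part (1).** By (2.1) and Lemma 3.1(b), the minimal resolution $F$ of $\mathcal O/\mathfrak a$ maps to $K(f)$, inducing the identity on $H_0$.

Let $g=(g_1,\dots,g_c)$ generate $\mathfrak a$ minimally. A holomorphic change of basis gives $K(f)\cong K(g,0,\dots,0)$, which projects onto $K(g)$. By Lemma 3.1(a), $F$ is a direct summand of $K(g)$.

Both complexes have rank $1$ in degree zero and rank $c$ in degree one. Thus the complement vanishes in these degrees, and $H_1(K(g))=H_1(F)=0$. Hence $g$ is a regular sequence.

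**Part (2).** Suppose that $f=(g,h)$ is as stated. Then $(g)=\mathfrak a$ by Nakayama's lemma, and $R(f)=R(g)$ by Lemma 2.1. So duality holds.

Conversely, suppose that $\operatorname{ann}R(f)=\mathfrak a$. By part (1) we may renumber so that $g=(f_1,\dots,f_c)$ is a regular sequence generating $\mathfrak a$. Write $f=Ag$, where $A$ is a holomorphic $m\times c$ matrix whose top block is the identity. Put $H=A^*A$. Then
$$\sigma=\sum_{i=1}^c\sigma_i^H\theta_i,\qquad \sigma^H=\frac{g^*H}{g^*Hg},\qquad \theta_i=\sum_j(H^{-1}A^*)_{ij}\,e_j .$$

Expand $\sigma\wedge(\bar\partial\sigma)^{c-1}$. A term containing some $\bar\partial\theta_i$ has at most $c-2$ factors $\bar\partial\sigma_j^H$. Its residue is a smooth form times a pseudomeromorphic $(0,q)$-current with $q<c$ and support in $Z$. It therefore vanishes by (P2).

The remaining terms give the current of $g$ for the metric $H$, with $e_i$ replaced by $\theta_i$. The coefficient of $e_1\wedge\dots\wedge e_c$ in $\theta_1\wedge\dots\wedge\theta_c$ is $1/\det H$. Hence
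$$R_{\{1,\dots,c\}}(f)=\pm\,\mu/\det H .$$

Since every $f_jR=0$, equation (2.1) gives $\bar\partial R=\delta R=0$. So $\bar\partial\det H\wedge\mu=0$. Multiplying by $dg_1\wedge\dots\wedge dg_c$ shows that $\det H$ is holomorphic on $Z_{\rm reg}$. Being real, it is locally constant there.

By the Cauchy–Binet formula, $\det H=\sum_J|A_J|^2$, where the $A_J$ are the maximal minors of $A$. Applying $i\partial\bar\partial$ on $Z_{\rm reg}$ shows that every $A_J$ is locally constant there. Each entry of $A$ below the top block is such a minor, up to sign. Thus $A=A(0)$ on the germ $Z$, and the entries of $f-A(0)g$ lie in $\sqrt{\mathfrak a}\cdot\mathfrak a$.

Choose a unitary $Q$ such that the last $m-c$ rows of $QA(0)$ vanish. The last $m-c$ entries of $Qf$ then lie in $\sqrt{\mathfrak a}\cdot\mathfrak a$. The first $c$ entries generate $\mathfrak a$ by Nakayama's lemma, so they form a regular sequence. ∎

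## 4. Proof of Theorem B

Fix generators $f$. Realize $B\subset X\times\mathbb P^{m-1}$ as the closure of the graph of $[f]$, and let $w$ be homogeneous coordinates. In the chart $w_j=1$ we take $s=f_j$ and $f'=w$. For $g\in\mathcal O$ put
$$T=\bar\partial\big[\pi^*(g\,dz)/s^n\big].$$
We view $T$ as a current on the ambient chart, acting on test forms of bidegree $(0,n-1)$. By the description of the dualizing sheaf in Section 2, $g\in\mathfrak c(\mathfrak a)$ if and only if $T=0$ near $\pi^{-1}(0)$ in every chart.

Suppose that $T=0$. Multiplying by $s^{n-k}$ gives $\bar\partial[\pi^*(g\,dz)/s^k]=0$ for all $k\le n$. Let $b$ be any tuple generating a reduction of $\mathfrak a$. It generates $\mathfrak a\mathcal O_B$, so (2.3) with $Y=B$ gives $gR(b)=0$, and hence $g\in(b)$. Therefore $\mathfrak c(\mathfrak a)$ lies both in the common annihilator and in the core.

Conversely, suppose that $g$ annihilates the current of every generating tuple. We show that $T=0$ in three steps.

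*Step 1: vary the generators.* Fix an $n$-tuple $a$ in $\mathfrak a$, say $a_i=\sum_jb_{ij}f_j$, and put $\tilde a_i=\sum_jb_{ij}(z)w_j$. The local currents
$$S_a=T\wedge\overline{\Omega(\tilde a)}/|w|^{2n}$$
agree on overlaps. They define a current on $X\times\mathbb P^{m-1}$ acting on test functions.

For a positive definite Hermitian matrix $H$ and $\tau>0$, the tuple $(H^{1/2}f,\tau^{1/2}a)$ generates $\mathfrak a$. Take the entry of its current indexed by the last $n$ places, multiply it by $g\,dz$, and apply it to a test function $\phi(z)$. By (2.3), the result is a nonzero constant times
$$\Phi_\phi(H,\tau)=\Big\langle S_a,\ \phi(z)\Big(\frac{w^*Hw+\tau|\tilde a|^2}{|w|^2}\Big)^{-n}\Big\rangle .$$
This is real analytic in $(H,\tau)$.

Let $\Sigma_k$ be the closed set of parameters at which $\Phi_\phi$ vanishes for all $\phi$ supported in $\{|z|<1/k\}$. By hypothesis the sets $\Sigma_k$ cover the parameter space, which is connected. By Baire's theorem some $\Sigma_k$ has an interior point, and by analyticity it is the whole space. After shrinking $X$, we thus have $\Phi_\phi\equiv0$ for every $\phi$.

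*Step 2: $S_a=0$.* Let $\tau\to0$, put $H=\mathrm{Id}+\varepsilon K$ with $K$ Hermitian, and differentiate $r$ times at $\varepsilon=0$. We obtain
$$\big\langle S_a,\ \phi(z)\,(w^*Kw/|w|^2)^r\big\rangle=0\qquad(r\ge0).$$
By polarization, $S_a$ vanishes on $\phi(z)\,q(ww^*/|w|^2)$ for every polynomial $q$ on the real vector space of Hermitian matrices. The map $[w]\mapsto ww^*/|w|^2$ is a smooth embedding. So by the Weierstrass approximation theorem in the $C^\infty$ topology, these products span a dense space of test functions. Hence $S_a=0$.

*Step 3: $T=0$.* Consider the chart $w_1=1$; the other charts are treated in the same way. Let $t_2,\dots,t_n$ be any of its coordinates $z_i,w_j$. Choose $a_1=f_1$. For $l\ge2$ choose $a_l=z_if_1$ if $t_l=z_i$, and $a_l=f_j$ if $t_l=w_j$. Then $\tilde a=(1,t_2,\dots,t_n)$, and Step 2 gives
$$T\wedge d\bar t_2\wedge\dots\wedge d\bar t_n=0 .$$
These forms generate all $(0,n-1)$-forms on the chart. Only finitely many tuples $a$ have been used, so $T=0$ over a neighbourhood of $0$. ∎

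## 5. Proof of Theorem C

By (P2), only entries with $|I|=n$ occur. By (P1), they involve only holomorphic derivatives of the Dirac mass. Hence
$$g\in\mathfrak b\iff R_I[gh]=0\ \text{ for all $I$ and all }h\in\mathcal O. \tag{5.1}$$

### The mean value formula

**Lemma 5.1.** *At a point where $f\neq0$, with differentials taken only in $z$,*
$$\int_M\det(\alpha_I)\,\frac{\overline{\Omega(\alpha f)}}{|\alpha f|^{2n}}\ \gamma=\frac{\overline{\Omega(f_I)}}{|f|^{2n}} .$$

*Proof.* The integrand is homogeneous of degree zero in $\alpha$. So we may replace $\gamma$ by the standard complex Gaussian measure, with expectation $\mathbb E$. By unitary equivariance we may assume that $f=(|f|,0,\dots,0)$ at the given point. There
$$\Omega(\alpha f)=\sum_{J\ni1}\det(\alpha_J)\,\Omega(f_J),\qquad|\alpha f|=|v|\,|f|,$$
where $v\in\mathbb C^n$ is the first column of $\alpha$. The singularity of the integrand is $O(|v|^{1-2n})$, which is integrable.

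If $J\ne I$, rotating the phase of a column in $J\setminus I$ shows that the corresponding term has mean zero. If $J=I$, integrate first over the other $n-1$ columns:
$$\mathbb E\big(|\det\alpha_I|^2|v|^{-2n}\big)=(n-1)!\ \mathbb E\,|v|^{2-2n}=1 .\qquad∎$$

**Part (1).** Consider the $n$-tuple $G(z,\alpha)=\alpha f(z)$ on $X\times M$. Put
$$V=c_n|G|^{2\lambda-2n}\,\overline{\Omega(G)}\big|_{\lambda=0},\qquad\nu=\bar\partial V .$$
Then $\nu$ is the top entry of $R(G)$, and it is supported on $\{G=0\}$. Where $z\neq0$ the map $G$ is a submersion, so $V$ is a locally integrable form there.

By (P2), $\mathbf 1_{f=0}V=0$. Applying $\bar\partial$ to $|f|^{2\lambda}V$ and using (P3) therefore gives
$$\bar\partial|f|^{2\lambda}\wedge V\big|_{\lambda=0}=\mathbf 1_{f=0}\,\nu .$$
Let $\chi(z)$ be a cutoff function equal to $1$ near $0$. For $\operatorname{Re}\lambda\gg0$, apply $\bar\partial|f|^{2\lambda}\wedge V$ to $\chi g\,dz\wedge\det(\alpha_I)\gamma$. Since $V$ has locally finite order, we may cut out a shrinking neighbourhood of $\{z=0\}$ and integrate first in $\alpha$. Lemma 5.1 and analytic continuation give
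$$R_I[g]=\langle D,\det(\alpha_I)\gamma\rangle ,$$
where $D$ is the direct image on $M$ of $\mathbf 1_{f=0}\nu\wedge g\,dz$. It is a pseudomeromorphic $(0,0)$-current, which we now identify.

The fibre of $B$ over $0$ is a subvariety of $\mathbb P^{m-1}$ of dimension $n-1$. The matrices whose projectivized kernel meets it form a proper algebraic subset $\Delta\subset M$. If $\alpha_0\notin\Delta$, then
$$|\alpha f(z)|\ge c\,|f(z)|\quad\text{near }(0,\alpha_0),\text{ for some }c>0. \tag{5.2}$$
So $\mathbf 1_{f=0}\nu=\bar\partial V$ near this point. Integrating by parts against a cutoff with small support shows that $D=\operatorname{Res}_{\alpha f}[g]$ on $M\setminus\Delta$.

This function of $\alpha$ is holomorphic and extends as a distribution. It therefore grows at most like a negative power of the distance to $\Delta$, and so it is meromorphic. The difference between $D$ and its principal value is a pseudomeromorphic $(0,0)$-current supported on $\Delta$. It vanishes by (P2).

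**Part (2).** By (5.2), $\alpha f$ generates a reduction of $\mathfrak a$ for every $\alpha\notin\Delta$. If $g\in\operatorname{core}(\mathfrak a)$, it follows that $\operatorname{Res}_{\alpha f}[gh]=0$ for all such $\alpha$ and all $h$. Part (1) and (5.1) give $g\in\mathfrak b$. The opposite inclusion is part of Theorem B.

### The socle

**Part (3).** We polarize the positivity computation in [JW, Lemma 4.3].

Let $\pi:Y\to X$ be a log resolution of $\mathfrak a$, and let $\sum m_EE$ be the divisor of $s$. Each $E$ is compact and lies over $0$. For constants $\zeta=(\zeta_I)$ put $\Omega_\zeta=\sum\zeta_I\Omega(f'_I)$.

If $a$ is an $n$-tuple in $\mathfrak a$ and $\pi^*a=sa'$, then
$$s^{-n}\pi^*(da_1\wedge\dots\wedge da_n)=da_1'\wedge\dots\wedge da'_n+\frac{ds}s\wedge\Omega(a').$$
If $a=Af$, then $a'=A(0)f'$ on each $E$. It follows that for $g\in\operatorname{Jac}(\mathfrak a)$,
$$\frac{\pi^*(g\,dz)}{s^n}=\text{holomorphic}+\frac{ds}{s}\wedge\beta,\qquad\beta|_E=\Omega_\zeta|_E . \tag{5.3}$$
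Here $\beta$ is holomorphic, and $\zeta$ depends on $g$ but not on $E$. Every $\zeta$ occurs, namely for $g_\zeta=\sum\zeta_I\det(\partial f_I/\partial z)$. For $g\in\mathfrak m\operatorname{Jac}(\mathfrak a)$ we can take $\zeta=0$.

By (2.3) and the Poincaré–Lelong formula, there is a constant $C_n\neq0$ such that
$$R_I[g]=C_n\sum_Em_E\int_E\frac{\Omega_\zeta\wedge\overline{\Omega(f'_I)}}{|f'|^{2n}} .$$
In particular $\mathfrak m\operatorname{Jac}(\mathfrak a)\subset\mathfrak b$. Moreover, $\Omega_\zeta\wedge\overline{\Omega_\zeta}$ is a fixed constant times a nonnegative form on each $E$, so
$$\sum_I\bar\zeta_IR_I[g]=0\quad\Longrightarrow\quad\Omega_\zeta|_E=0\text{ for every }E. \tag{5.4}$$

If $g\in\mathfrak b\cap\operatorname{Jac}(\mathfrak a)$, then (5.4) shows that the form (5.3) has no poles. This means that $g\in\mathcal J(\mathfrak a^n)$, which proves the second assertion.

Let $W$ be the linear span of the functionals $R_I$. By (5.1), evaluation is an injective map
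$$(\mathfrak b:\mathfrak m)/\mathfrak b\to W^*.$$
Since $\operatorname{Jac}(\mathfrak a)\subset\mathfrak b:\mathfrak m$, it remains to show that $\operatorname{Jac}(\mathfrak a)$ maps onto $W^*$. Equivalently, we must show that an element $\rho=\sum\bar\zeta_IR_I$ of $W$ that vanishes on $\operatorname{Jac}(\mathfrak a)$ is zero.

Apply (5.4) to $g_\zeta$. It gives $\Omega_\zeta|_E=0$ for all $E$. In normal crossing coordinates $y$, the current $\bar\partial[1/s^n]$ is a sum of pseudomeromorphic currents, each supported on one component $\{y_i=0\}$. For each such $i$, the form $\Omega_\zeta$ lies in the ideal generated by $y_i$ and $dy_i$. So $\bar\partial[1/s^n]\wedge\overline{\Omega_\zeta}=0$ by (P1), and $\rho=0$ by (2.3).

**Part (4).** Part (2) gives (i)⇒(ii), and part (3) gives (ii)⇒(iii).

Assume (iii), and suppose that $\mathfrak b\neq\operatorname{core}(\mathfrak a)$ for some $f$. The nonzero finite-length module $\mathfrak b/\operatorname{core}(\mathfrak a)$ contains a nonzero socle element. By (iii), this element is represented by some $g\in\mathfrak b\cap\operatorname{Jac}(\mathfrak a)$. Part (3) and Theorem B give $g\in\mathcal J(\mathfrak a^n)\subset\operatorname{core}(\mathfrak a)$, a contradiction. Hence (i) holds. ∎

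**Example 5.2.** For $\mathfrak a=\mathfrak m^d$, the space $B$ is the blow-up of the origin, so $\operatorname{core}(\mathfrak a)=\mathfrak c(\mathfrak a)=\mathfrak m^{nd-n+1}$. The Jacobians of forms of degree $d$ span a nonzero $GL_n$-stable space of forms of degree $nd-n$, hence all such forms. Thus (iii) holds, and $\operatorname{ann}R(f)=\mathfrak m^{nd-n+1}$ for every generating tuple.

**Example 5.3.** The tuples $f_t=(x^2,\ y^3+txy^2,\ xy^2)$, $t\in\mathbb C$, all generate the same ideal. Since $|xy^2|=o(|x|^2+|y|^3)$, Lemma 2.1 gives
$$\operatorname{ann}R(f_t)=(x^2,\ y^3+txy^2).$$
These ideals are pairwise distinct.

## 6. Proof of Theorem D

**Lemma 6.1.** *Let $p=(1,N,\dots,N)$ with $N$ sufficiently large. Then $R^p_I(f)=0$ whenever $1\notin I$. Moreover $f_1R^p(f)=0$.*

*Proof.* For the first assertion we may assume $m\ge2$. Choose a smooth modification on which locally $(f_2,\dots,f_m)=s\,h$, where the tuple $h$ has no zeros. After shrinking $X$, the divisor of $f_1$ on this modification has finitely many components. Take $N$ larger than all their multiplicities.

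Put $F=f^p$, and let $1\notin I$ and $|I|=k$. The current $R_I(F)$ is the direct image of a current that is locally a smooth form times
$$S=\bar\partial|F|^{2\lambda}\cdot\frac{\bar s^{Nk}}{|F|^{2k}}\Big|_{\lambda=0}.$$
Since $s^N\in(F)$, a further modification that makes $(F)$ principal shows that $S$ is a pseudomeromorphic $(0,1)$-current. It is supported on $\{f_1=s=0\}$.

Consider a point of this set at which the reduced divisor $\{f_1s=0\}$ is smooth. Near it, $q=s^N/f_1$ is holomorphic and vanishes on the divisor. By (P1),
$$S=\bar\partial[1/f_1^k]\ \frac{\bar q^{\,k}}{(1+|q|^2\sum_j|h_j|^{2N})^k}=0$$
there. Hence $S$ is supported in codimension at least two, and $S=0$ by (P2).

We can now write $R^p(f)=e_1\wedge R'$, where $R'$ does not involve $e_1$. The part of the equation $\nabla R^p(f)=0$ that does not involve $e_1$ reads $f_1R'=0$. ∎

The lemma applies with any $f_j$ in place of $f_1$. Together with $\operatorname{ann}R^p(f)\subset\mathfrak a$ and Theorem A(1), it proves Theorem D(2).

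For D(1), suppose that $R=R^p(f)$ is independent of $p$. By the lemma, $R_I=0$ unless $I$ contains every index. So $R$ is a multiple of $e_1\wedge\dots\wedge e_m$.

If $\xi$ is a Koszul $1$-cycle, then $\xi\wedge R=0$, and (2.1) gives $\xi=-\nabla(\xi\wedge U)$. By (2.2), $H_1(K(f))=0$, so $f$ is a regular sequence. The converse was recalled in Section 2. ∎

**Remark 6.2.** Question B′ of [W2] asks whether $\operatorname{ann}R^p(f)$ is independent of $p$ exactly when every $n$-element subtuple either generates $\mathfrak a$ or has identically zero Jacobian. The answer is no.

Take $f=(x,\,y,\,x+xy)$. The pair $(f_1,f_3)$ violates the condition. Put $F=f^p$. One of $F_1,F_3$ is $h$ times the other, with $h\in\mathcal O$. So $\Omega(F'_1,F'_3)$ contains the factor $dh$, and $R^p_{13}=0$ by (P1).

For the other two pairs, $f_if_j$ is $xy$ times a unit. On a toric resolution of $(F)$, the meromorphic form occurring in (2.3) is
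$$g\,F'_iF'_j\,\frac{dx\wedge dy}{f_if_j}.$$
It is holomorphic for $g\in\mathfrak m$, because $dx\wedge dy/xy$ has simple poles. Hence $\operatorname{ann}R^p(f)=\mathfrak m$ for every $p$.

## 7. A transcendental annihilator

**Proposition 7.1.** *Let $f=(x^6,\ x^3y^3,\ y^6+x^5y^2)$ and $p=(k,k,k)$. Then*
$$x^3y^6+c\,x^8y^2\in\operatorname{ann}R^p(f)\iff c=k\,\frac{4\pi-6\sqrt3}{4\pi-3\sqrt3}.$$
*Hence these annihilators are pairwise distinct. None of them, including $\operatorname{ann}R(f)$, is generated by germs with algebraic Taylor coefficients.*

*Proof.* Blow up the origin and use the chart $y=xt$. Put $\eta=x/t^4$ and $\rho=|t|^{6k}$, so that
$$f=x^6\big(1,\ t^3,\ t^6(1+\eta)\big).$$
By (P1), we may set $\bar x=0$ and $d\bar x=0$ in the smooth factor of (2.3). Taking residues in the fibres of the blow-up over $\mathbb P^1$ leaves a smooth form on $\mathbb P^1$. So the points $t=0,\infty$ can be omitted. We obtain
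$$R^p_I[x^ay^b]=C_I\int_{\mathbb C}[x^{10}]\ \frac{x^{a+b}\,t^{\,b+1-d}\,|t|^{2kd-2}\,(1+\eta)^{\epsilon}}{\big(1+\rho+\rho^2(1+\eta)^k\big)^2}\ dA(t).$$
Here $[x^{10}]$ extracts a Taylor coefficient, and $C_I\neq0$ does not depend on $a,b$. The pair $(d,\epsilon)$ equals $(3,0)$, $(6,k-1)$, $(9,k-1)$ for $I=12,\,13,\,23$.

The term containing $\eta^r$ contributes only if $a+b+r=10$. Angular integration also requires $b+1-d=4r$. So the only monomials on which the functionals can be nonzero are
$$x^8y^2,\ x^3y^6\quad(I=12),\qquad x^5y^5,\ y^9\quad(I=13),\qquad x^2y^8\quad(I=23).$$
None of them is a proper multiple of $x^8y^2$ or $x^3y^6$. By (5.1), which holds equally for $R^p$, the stated membership is equivalent to $R^p_{12}[x^3y^6+cx^8y^2]=0$.

Put $Q=1+\rho+\rho^2$ and $\kappa=\int_0^\infty Q^{-1}d\rho=2\pi/(3\sqrt3)$. Up to a common nonzero factor,
$$R^p_{12}[x^8y^2]=\int_0^\infty\frac{d\rho}{Q^2}=\frac{2\kappa-1}3,\qquad R^p_{12}[x^3y^6]=-2k\int_0^\infty\frac{\rho^2\,d\rho}{Q^3}=-2k\,\frac{\kappa-1}3 .$$
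This gives $c=k(2\kappa-2)/(2\kappa-1)$, as claimed.

The annihilator contains $\mathfrak m^{11}$. If it were defined over $\overline{\mathbb Q}$, then $c$ would be the unique solution of a linear system over $\overline{\mathbb Q}$. This contradicts the transcendence of $\pi$. ∎

## References

[A] M. Andersson, *Residue currents and ideals of holomorphic functions*, Bull. Sci. Math. 128 (2004).

[AS] M. Andersson, H. Samuelsson, *A Dolbeault–Grothendieck lemma on complex spaces via Koppelman formulas*, Invent. Math. 190 (2012).

[AW1] M. Andersson, E. Wulcan, *Residue currents with prescribed annihilator ideals*, Ann. Sci. École Norm. Sup. 40 (2007); arXiv:math/0511237.

[AW2] M. Andersson, E. Wulcan, *Decomposition of residue currents*, J. reine angew. Math. 638 (2010).

[Ba] D. Barlet, *Le faisceau $\omega_X^\bullet$ sur un espace analytique $X$ de dimension pure*, Lecture Notes in Math. 670 (1978).

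[BY] C. A. Berenstein, A. Yger, *Analytic residue theory in the non-complete intersection case*, J. reine angew. Math. 527 (2000); arXiv:math/9905051.

[CH] N. Coleff, M. Herrera, *Les courants résiduels associés à une forme méromorphe*, Lecture Notes in Math. 633 (1978).

[DS] A. Dickenstein, C. Sessa, *Canonical representatives in moderate cohomology*, Invent. Math. 80 (1985).

[HP] G. Henkin, M. Passare, *Abelian differentials on singular varieties and variations on a theorem of Lie–Griffiths*, Invent. Math. 135 (1999).

[HS] E. Hyry, K. E. Smith, *On a non-vanishing conjecture of Kawamata and the core of an ideal*, Amer. J. Math. 125 (2003); arXiv:math/0301189.

[HT] C. Huneke, N. V. Trung, *On the core of ideals*, Compos. Math. 141 (2005); arXiv:math/0405213.

[JW] M. Jonsson, E. Wulcan, *On Bochner–Martinelli residue currents and their annihilator ideals*, Ann. Inst. Fourier 59 (2009); arXiv:0811.0636.

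[P] M. Passare, *Residues, currents, and their relation to ideals of holomorphic functions*, Math. Scand. 62 (1988).

[PTY] M. Passare, A. Tsikh, A. Yger, *Residue currents of the Bochner–Martinelli type*, Publ. Mat. 44 (2000).

[PU] C. Polini, B. Ulrich, *A formula for the core of an ideal*, Math. Ann. 331 (2005); arXiv:math/0410340.

[SS] G. Scheja, U. Storch, *Über Spurfunktionen bei vollständigen Durchschnitten*, J. reine angew. Math. 278/279 (1975).

[W1] E. Wulcan, *Residue currents of monomial ideals*, Indiana Univ. Math. J. 56 (2007); arXiv:math/0511373.

[W2] E. Wulcan, *On weighted Bochner–Martinelli residue currents*, Math. Scand. 110 (2012); arXiv:0910.0888.
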